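\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\flt}{\stackrel{\mathrm{flat}}{\to}}
\DeclareMathOperator{\dist}{dist}

\title[$XY$ models with arbitrary wells]{$\Gamma$-convergence analysis of $XY$ models with arbitrary wells: fractional vortices, strings and junctions}
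\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study planar $XY$ models whose potential has finitely many nondegenerate wells, all but one raised to a height of the order of the lattice spacing $\e$. The positions, the stiffnesses and the relative heights of the wells are arbitrary. If the positions are commensurate, we prove a $\Gamma$-expansion up to order one. It extends the theorem of Badal, Cicalese, De Luca and Ponsiglione, which concerns equally spaced wells of the same shape. Two new effects appear. A soft secondary well creates a second core, of size $\sqrt\e$, and changes the coefficient of $|\log\e|$. Moreover, junctions of strings may carry a finite energy.

Commensurability is necessary: without it a vortex costs $o(|\log\e|)$. We determine this cost up to constant factors for every set of wells. For a pair of secondary wells at a badly approximable angle it is of order $|\log\e|^{2/3}$.
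\end{abstract}

\maketitle

\noindent{\bf Mathematical Classification:} 49J45, 82B20, 11J70

\tableofcontents

\section*{Introduction}

The $XY$ model is the simplest lattice system whose energy concentrates on topological singularities. A phase $\varphi$ is given at the points of $\e\Z^2\cap\Omega$, and each pair of nearest neighbours pays a periodic function of its phase difference. When this function has one well, the limit $\e\to0$ is well understood \cite{AC,ACP,ADGP}. Each vortex costs $\pi|\log\e|$, and the next term is the renormalized energy of \cite{BBH} plus a core constant.

With secondary wells, vortices can split into fractional ones joined by strings \cite{LG}. Badal, Cicalese, De Luca and Ponsiglione \cite{BCDP} start from a $\frac{2\pi}n$-periodic potential bounded below by $1-\cos nt$, and raise $n-1$ of its wells to the level $\e$. They prove that the energy minus $M\pi|\log\e|$ $\Gamma$-converges to
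\[
\W(u^n)+M\gamma+\int_{S_u}|\nu_u|_1\,\ud\HH^1,\qquad u=e^{\ii\varphi}.
\]
The symmetry of the potential is the basis of their proof, which compares $n\varphi$ with a one-well model. Limits of this form were also obtained for Ginzburg--Landau energies in the plane \cite{GMM} and on surfaces \cite{BC}, and for partial edge dislocations \cite{BCGO}. In all these works the energy has an exact finite symmetry, broken only by the string term. Wells in general position are considered by Garroni and Palladino \cite{GP}, at leading order, for a nonlocal scalar phase field.

In this paper we drop the symmetry, and also the lower bound by a cosine. We consider
\[
\F_\e(\varphi)=\sum_{\langle i,j\rangle}f_\e(\varphi(j)-\varphi(i)),
\]
where $f_\e$ is a perturbation of order $\e$ of \emph{any} even potential $f$ with finitely many nondegenerate zeros. A typical case is $f_\e=f+\e(1-\cos t)$. The behaviour of $\F_\e$ depends on the subgroup $G$ of the circle generated by the zeros of $f$.

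If $G$ has finite order $n$, Theorem \ref{main} gives compactness and the $\Gamma$-limit at order one. It contains the theorem of \cite{BCDP}, but the general answer differs from it in two ways.

First, let $\kappa_0$ be the stiffness of the main well and $\kappa_*$ the least stiffness of all the wells. A vortex of degree $1/n$ costs
\[
\frac{\pi}{n^2}\,\frac{\kappa_0+\kappa_*}2\,|\log\e| .
\]
Indeed, up to distance $\sqrt\e$ from the vortex almost all the bonds can move to the softest well at a bounded cost. The edge of this \emph{cloud} contributes a second core energy, given by a convex problem in the plane.

Second, the wells need not fill $G$. Strings then recombine for free only through identities involving at most four wells, since a lattice cell has four sides. They are labelled by a group $\G$ which may be larger than $G$, and the other recombinations take place at \emph{junctions} of positive energy.

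If $G$ is infinite, no expansion of this form holds. Theorem \ref{incomm} shows that a vortex of degree one costs $o(|\log\e|)$, and identifies the order of this cost with an arithmetic minimum. For the wells $0,\pm2\pi\alpha$ it is $\min_k(|\log\e|/q_k+q_{k-1}q_k)$, where $q_k$ are the continued fraction denominators of $\alpha$. In this case we obtain the order of growth only, and not a $\Gamma$-limit.

Since there is no one-well model to compare with, we do not use the results of \cite{ADGP,BCDP}. We do use several known ideas: the ball construction \cite{J,S}, the splitting of increments into elastic and plastic parts and the gluing on distant annuli \cite{ADGP,AP}, sampling on translated grids \cite{Ch}, and convexification by lattice oscillations \cite{BG}. The cloud problem resembles the relaxed optimal design problems of \cite{KS}. The definition of $\G$ is in the spirit of the discrete homotopy theory of graphs \cite{BKLW}.

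\section{Preliminaries on $BV$ functions and on the ball construction}

Let $\G$ be a finitely generated abelian group with a weighted word norm $\|\cdot\|$. As $\G$ is the product of some $\Z^k$ and a finite group, it is bi-Lipschitz to a discrete subset of a Euclidean space. This defines $BV(U;\G)$ for open $U\subset\R^2$, and the elements of this space are piecewise constant. We set
\[
\PP(\psi,U):=\int_{S_\psi\cap U}\|\psi^+-\psi^-\|\,|\nu_\psi|_1\,\ud\HH^1,\qquad |\nu|_1=|\nu_1|+|\nu_2|.
\]
By slicing \cite[Section 3.11]{AFP}, $\PP$ is the integral of the variation of $\psi$ along the horizontal lines plus the same quantity for the vertical lines. Together with the compactness theorem in $BV$, this gives the following facts.
\begin{itemize}
\item[(P1)] $\PP(\cdot,U)$ is lower semicontinuous in $L^1_\loc$. If $U$ is connected, a sequence with locally bounded $\PP$ is precompact in $L^1_\loc$ up to additive constants.
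\item[(P2)] Let $\psi(E)$ be the increment of $\psi$ along an edge $E\subset U$ of the grid $y+h\Z^2$. The mean over $y\in[0,h)^2$ of $h\sum_E\|\psi(E)\|$ is at most $\PP(\psi,U)$.
\end{itemize}
A \emph{multivalued function} on a connected open set $U$ is a function on the universal cover of $U$ which changes by an additive constant under each deck transformation. Its gradient and its jumps are well defined on $U$, and (P1), (P2) still hold. The constant corresponding to a counterclockwise turn around a puncture is the \emph{monodromy} at that point.

Next we recall the construction of \cite{J,S}.

\begin{lemma}\label{balls}
Given $K\ge1$ points and $r_0>0$, there are finite families $\B(t)$, $t\ge0$, of disjoint closed balls, whose unions increase with $t$, such that:
\begin{itemize}
\item[(a)] the radii $r_B$ add up to $Kr_0e^t$, each ball contains one of the points, and the disc of radius $r_0e^t$ around each point is covered;
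\item[(b)] for every $W\ge0$ on a set $U$,
\[
\int_UW\ge\int_{U\cap\bigcup\B(0)}W+\int_0^\infty\sum_{B\in\B(t),\,B\subset U}r_B\int_{\partial B}W\,\ud\HH^1\,\ud t .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Start from the discs of radius $r_0$ and let all radii grow like $e^t$. Whenever two balls meet, replace them by a ball containing both, with radius the sum of their radii. This gives (a), and (b) follows by polar coordinates.
\end{proof}

\section{Description of the problem}

Let $\Omega\subset\R^2$ be a bounded connected open set with Lipschitz boundary, and let $\T=\R/2\pi\Z$. We denote by $\theta$ the polar angle. The letters $c,C$ stand for positive constants independent of $\e$.

\subsection{The discrete lattice}
Let $\Omega_\e$ be the union of the closed cells of $\e\Z^2$ contained in $\overline\Omega$. Their vertices are the \emph{sites} and their sides are the \emph{bonds}. A configuration is a map $\varphi$ from the sites to $\T$, and $\ud\varphi(e)=\varphi(j)-\varphi(i)$ for the oriented bond $e=(i,j)$. Increments change sign with the orientation. In energies each bond is counted once.

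\subsection{The discrete energy}
We set $\F_\e(\varphi):=\sum_ef_\e(\ud\varphi(e))$, where $f,f_\e:\T\to[0,\infty)$ are even and continuous, and satisfy the following assumptions.
\begin{itemize}
\item[(H1)] The set of wells $A:=\{f=0\}$ is finite and contains $0$. For each $a\in A$ there is $\kappa_a>0$ with $f(a+s)=\frac{\kappa_a}2s^2+O(|s|^3)$.
\item[(H2)] $f(t)\le f_\e(t)\le f(t)+C\e t^2$ for $|t|\le\pi$.
\item[(H3)] For $a\in A\setminus\{0\}$, the functions $\e^{-1}f_\e(a+\sqrt\e s)$ converge locally uniformly to an even function $h_a(s)$, and $w_a:=h_a(0)=\min h_a>0$.
\end{itemize}
For $a=0$ the same convergence holds with $h_0(s)=\frac{\kappa_0}2s^2$ and $w_0=0$. If $f$ satisfies (H1), and $V\ge0$ is smooth, even and vanishes only at $0$, then both $f+\e V$ and $\max\{f,\e V\}$ are admissible.

We set $\kappa_*:=\min_a\kappa_a$ and denote by $G$ the subgroup of $\T$ generated by $A$. The wells are \emph{commensurate} if $G$ is finite. In this case $n$ denotes its order, and
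\[
c_n:=\frac\pi{n^2},\qquad \Lambda_\e:=c_n\,\frac{\kappa_0+\kappa_*}2\,|\log\e| .
\]

\subsection{Discrete topological singularities}
Let $\G$ be the abelian group with generators $\langle a\rangle$, $a\in A$, and relations
\begin{equation}\label{rel}
\langle0\rangle=0,\qquad \langle a_1\rangle+\dots+\langle a_4\rangle=0\quad\text{whenever }a_1+\dots+a_4=0\text{ in }\T .
\end{equation}
We write $g\mapsto\bar g$ for the homomorphism $\G\to G$ sending $\langle a\rangle$ to $a$, and we set
\[
\|g\|:=\min\Big\{\sum_mw_{a_m}:\ g=\sum_m\langle a_m\rangle\Big\}.
\]

Fix $\delta\in(0,1)$ such that every nonzero sum of four wells has distance greater than $4\delta$ from $0$. A bond is \emph{regular} if $\dist(\ud\varphi(e),A)\le\delta$. We then write
\[
\ud\varphi(e)=p(e)+\beta(e),\qquad p(e)\in A,\quad|\beta(e)|\le\delta .
\]
On irregular bonds we use the same notation with $p(e)=0$ and $\beta(e)\in[-\pi,\pi]$. By the choice of $\delta$, \emph{around a cell with four regular sides the sums of $\beta$ in $\R$ and of $\langle p\rangle$ in $\G$ both vanish}. From (H1)--(H3) we obtain, uniformly over all bonds,
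\begin{equation}\label{coerc}
\begin{gathered}
f(\ud\varphi)\ge c\beta^2,\qquad f_\e(\ud\varphi)\ge c(\beta^2+\e\one_{\{p\ne0\}}),\\
f_\e(\ud\varphi)\ge(1-o(1))\,\e w_p .
\end{gathered}
\end{equation}
In particular, each irregular bond costs at least a fixed constant.

Let $\beta(\partial Q)$ be the counterclockwise sum of $\beta$ around the cell $Q$, and let $x_Q$ be the centre of $Q$. For commensurate wells the vorticity of a configuration $\varphi_\e$ is
\[
\mu_\e:=\frac n{2\pi}\sum_Q\beta(\partial Q)\,\delta_{x_Q}.
\]
Its weights are bounded integers. We write $\mu_\e\flt\mu$ for convergence in the dual norm of the Lipschitz functions vanishing on $\partial\Omega$.

\subsection{Extensions of the discrete functions}
We let $u_\e=e^{\ii\varphi_\e(i)}$ on the square of side $\e$ centred at the site $i$, and $u_\e=1$ elsewhere. For $x$ in a cell and a side $e$ of that cell, let $\lambda_e(x)=1-\dist(x,e)/\e$. We define the strain $b=(b_1,b_2)$ and the energy density $W$ by
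\[
b_k(x):=\frac1\e\sum_{e\parallel k}\lambda_e(x)\beta(e),\qquad W(x):=\frac1{\e^2}\sum_e\lambda_e(x)f_\e(\ud\varphi(e)).
\]
The first sum runs over the two sides parallel to the $k$-th axis, positively oriented. The second runs over all four sides. Then $\int_{\Omega_\e}W\le\F_\e(\varphi)$ and $W\ge c|b|^2$. Moreover $\operatorname{curl}b=\e^{-2}\sum_Q\beta(\partial Q)\one_Q$ in the interior of $\Omega_\e$. Where $\beta=\ud\omega$, the field $b$ is the gradient of the piecewise bilinear interpolation of $\omega$.

\section{The main results}

In Subsections \ref{s31} and \ref{s32} the wells are commensurate.

\subsection{The $\Gamma$-limit}\label{s31}
Let $\D_M$ be the set of maps $v\in H^1_\loc(\Omega\setminus\{x_1,\dots,x_M\};\mathbb S^1)$, where the $x_i\in\Omega$ are distinct and $v$ has degree $d_i=\pm1$ around $x_i$. We set $\mu(v):=\sum_id_i\delta_{x_i}$ and
\[
\W(v):=\lim_{\rho\to0}\Big(\frac12\int_{\Omega\setminus\bigcup_iB_\rho(x_i)}|\nabla v|^2+M\pi\log\rho\Big)\in(-\infty,+\infty].
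\]
If $v=e^{\ii\phi}$ locally, integration on circles shows that for every small $\rho$
\begin{equation}\label{Wform}
\W(v)=\frac12\int_{\Omega\setminus\bigcup_iB_\rho(x_i)}|\nabla\phi|^2+M\pi\log\rho+\frac12\sum_i\int_{B_\rho(x_i)}|\nabla\phi-d_i\nabla\theta(\cdot-x_i)|^2 .
\end{equation}

We now define the lattice core energy. A \emph{core} is a map $\varphi:\Z^2\to\T$ with finitely many irregular bonds. Its \emph{type} $(g,d)\in\G\times\Z$ is given by the sums of $\langle p\rangle$ and of $\frac n{2\pi}\beta$ along the boundary of a large square. It satisfies $\bar g+2\pi d/n=0$ in $\T$, and we call such pairs admissible. Let $W[\varphi]$ be the energy density for $\e=1$, with $f$ in place of $f_\e$. For $|d|\le1$ we set
\[
E(\varphi):=\lim_{R\to\infty}\Big(\int_{B_R}W[\varphi]-c_n\kappa_*d^2\log R\Big),
\]
and we let $\gamma^0(g,d)$ be the infimum of $E$ over the cores of type $(g,d)$. Finally,
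\[
\gamma(g,d):=\inf\Big\{\gamma^0(g_0,d)+\sum_{j=1}^m\gamma^0(g_j,0):\ m\ge0,\ g=\sum_{j=0}^mg_j\Big\},
\]
where all the types are admissible. These numbers are finite by Lemmas \ref{finite} and \ref{standard}. Clearly $\gamma(0,0)=0$. If $g\ne0$, the \emph{junction energy} $\gamma(g,0)$ is at least $c$, because one of the cores must contain an irregular bond.

For the cloud energy, let $h^{**}$ be the convex envelope of $\min_ah_a$, and let $H(\xi):=h^{**}(\xi_1)+h^{**}(\xi_2)$. Let $b^0:=\frac1n\nabla\theta$, and let $k(y)$ be $\kappa_*$ for $|y|<1$ and $\kappa_0$ for $|y|\ge1$. We set
\begin{equation}\label{cloud}
\gamma_\cl:=\inf_{\zeta\in C_c^\infty(\R^2\setminus\{0\})}\int_{\R^2}\Big(H(b^0+\nabla\zeta)-\frac k2|b^0|^2\Big)\ud y .
\end{equation}
By Lemma \ref{finite} this number is finite, and it vanishes if $\kappa_*=\kappa_0$.

Let $u:\Omega\to\mathbb S^1$ be such that $u^n\in\D_M$. A \emph{string structure} for $u$ consists of a finite set $P\subset\Omega$ containing the $x_i$, and of multivalued functions on $\Omega\setminus P$,
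\[
\omega\in H^1_\loc\ \text{ real valued},\qquad\psi\in BV_\loc\ \text{ with values in }\G,
\]
such that $u=e^{\ii(\omega+\bar\psi)}$. For $x\in P$, let $g_x$ be the monodromy of $\psi$ and $d_x$ the degree of $u^n$ at $x$. The pair $(g_x,d_x)$ is admissible. The limit energy is
\begin{equation}\label{F0}
\F_0(u):=\frac{\kappa_0}{n^2}\W(u^n)+M\gamma_\cl+\inf\Big\{\PP(\psi,\Omega\setminus P)+\sum_{x\in P}\gamma(g_x,d_x)\Big\},
\end{equation}
where the infimum is taken over all string structures for $u$, and $\inf\emptyset=+\infty$.

\subsection{The $\Gamma$-convergence result}\label{s32}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, let the wells be commensurate, and let $M\ge0$ be an integer.

\medskip\noindent
{\rm(i) (Compactness)} Suppose that
\begin{equation}\label{bound}
\F_\e(\varphi_\e)\le M\Lambda_\e+C .
\end{equation}
Then, along a subsequence, $\mu_\e\flt\mu=\sum_id_i\delta_{x_i}$, with distinct $x_i\in\Omega$, $d_i\in\Z\setminus\{0\}$ and $\sum_i|d_i|\le M$. If $\sum_i|d_i|=M$, then all $|d_i|=1$ and, along a further subsequence, $u_\e\to u$ in $L^1(\Omega)$, where $u^n\in\D_M$, $\mu(u^n)=\mu$ and $\F_0(u)<\infty$.

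\medskip\noindent
{\rm(ii) ($\Gamma$-liminf inequality)} If $u^n\in\D_M$, $\mu_\e\flt\mu(u^n)$ and $u_\e\to u$ in $L^1(\Omega)$, then
\[
\liminf_{\e\to0}\big(\F_\e(\varphi_\e)-M\Lambda_\e\big)\ge\F_0(u).
\]

\noindent
{\rm(iii) ($\Gamma$-limsup inequality)} If $u^n\in\D_M$ and $\F_0(u)<\infty$, there are $\varphi_\e$ with $\mu_\e\flt\mu(u^n)$, $u_\e\to u$ in $L^1(\Omega)$ and $\F_\e(\varphi_\e)-M\Lambda_\e\to\F_0(u)$.
\end{theorem}

When the wells fill $G$, the infimum in \eqref{F0} disappears.

\begin{corollary}\label{equal}
If $A=G$, then $\F_0(u)$ is finite only if $u\in SBV(\Omega;\mathbb S^1)$, and for such $u$
\[
\F_0(u)=\frac{\kappa_0}{n^2}\W(u^n)+M(\gamma_\cl+\gamma_1)+\int_{S_u}\|\arg(u^+/u^-)\|\,|\nu_u|_1\,\ud\HH^1,
\]
where $\gamma_1=\gamma^0(-2\pi/n,1)$.
\end{corollary}

\begin{proof}
The relations \eqref{rel} include $\langle a\rangle+\langle a'\rangle=\langle a+a'\rangle$, so $\G=G$ and $d$ determines $g$. The symmetry $\varphi\mapsto-\varphi$ shows that both signs of $d$ have core energy $\gamma_1$. The map $u^n$ determines $\omega$ up to a constant, and $\psi=\arg(ue^{-\ii\omega})$ has the same jumps as $u$. Finally $\nabla\omega\in L^1(\Omega)$ when $\W(u^n)<\infty$, by \eqref{Wform}.
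\end{proof}

\begin{remark}
The potentials of \cite{BCDP} can be replaced by their even parts without changing the energy. They then satisfy (H1)--(H3) with $A=G$, $\kappa_a=n^2$ and $h_a(s)=\max\{n^2s^2/2,1\}$ for $a\ne0$. Hence $\Lambda_\e=\pi|\log\e|$, $\gamma_\cl=0$, and $\|g\|=1$ for $g\neq0$. The vorticity used there differs from $\pi\mu_\e$ by $O(\e)$ per irregular bond in the flat norm. Also, \eqref{coerc} and \eqref{apriori} below bound their interpolation of $u_\e$ in $SBV^2_\loc$ away from the vortices. We thus recover \cite[Theorem 3.1]{BCDP}, the core constants being equal by uniqueness of the $\Gamma$-limit.
\end{remark}

\begin{remark}
Both new effects occur in simple examples. For $f(t)=(2+\cos t)\sin^2t$ we have $n=2$, $\kappa_0=6$ and $\kappa_*=2$. A half vortex costs $\pi|\log\e|$, whereas the main well alone would suggest $\frac32\pi|\log\e|$.

Next, let $A=\{0,\pm2\pi/n\}$ with $n\ge5$, so that $\G=\Z$. Let $u=e^{2\pi\ii m/n}$ on the $m$-th of $n$ equal sectors of a disc. A string structure for $u$ may have a nonzero monodromy, which costs at least $c$. Otherwise $\psi$ is single-valued and takes at least $n$ values on almost every concentric circle, where its total variation is then at least $2(n-1)w_{2\pi/n}>nw_{2\pi/n}$. Thus $\F_0(u)$ strictly exceeds $w_{2\pi/n}\int_{S_u}|\nu_u|_1\,\ud\HH^1$.
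\end{remark}

\subsection{Incommensurate wells}
Now $G$ is arbitrary. Let $\Omega=(-1,1)^2$ and
\[
m_\e:=\min\{\F_\e(\varphi):\ \varphi=\theta\text{ at the sites of }\partial\Omega_\e\}.
\]
For $x\in\R$, let $\ell(x)\in\{0,1,\dots,\infty\}$ be the least number of wells whose sum is $2\pi x$ in $\T$. We set
\[
\Phi(L):=\inf\Big\{\sum_{j=1}^J\big(Lx_j^2+\ell(x_j)\big):\ J\ge1,\ \sum_{j=1}^Jx_j=1\Big\}.
\]

\begin{theorem}\label{incomm}
Assume {\rm(H1)--(H3)}. For small $\e$,
\[
c\,\Phi(|\log\e|)\le m_\e\le C\,\Phi(|\log\e|).
\]
In particular, $m_\e=o(|\log\e|)$ if and only if the wells are incommensurate.

If $A=\{0,\pm2\pi\alpha\}$ with $\alpha$ irrational, and $q_{-1}=0,\ q_0=1,\ q_1,\dots$ are the denominators of the convergents of $\alpha$, then
\begin{equation}\label{cf}
\frac12\,\Phi(L)\le\min_{k\ge0}\Big(\frac L{q_k}+q_{k-1}q_k\Big)\le2\,\Phi(L).
\end{equation}
Hence $m_\e$ is of order $|\log\e|^{2/3}$ if $\alpha$ is badly approximable, and $m_\e=|\log\e|^{2/3+o(1)}$ for almost every $\alpha$.
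\end{theorem}

\section{Proof of Theorem \ref{main}}

All the lower bounds come from the following pointwise estimate.

\begin{lemma}\label{point}
There is $L_0\geq1$ such that, for every configuration and every $\xi\in\R^2$,
\begin{equation}\label{dual}
W\ge\kappa\Big(\xi\cdot b-\frac12|\xi|^2\Big)-C\e|\xi|^3+c|b-\xi|^2
\end{equation}
holds with $\kappa=\kappa_*$, and also with $\kappa=\kappa_0$ provided that $|\xi|\le(L_0\sqrt\e)^{-1}$. Moreover, on every bond and for every $\tau\in\R$,
\begin{equation}\label{bond}
f(\ud\varphi)\ge\kappa_*\Big(\tau\beta-\frac{\tau^2}2\Big)-C|\tau|^3+c(\beta-\tau)^2+c\tau^2\one_{\{\kappa_p>\kappa_*\}} .
\end{equation}
\end{lemma}

\begin{proof}
If $|\beta|>N|\tau|$, with $N$ large and $c$ small, then \eqref{bond} follows from \eqref{coerc}. If $|\beta|\le N|\tau|$, then $f(\ud\varphi)\ge\frac{\kappa_p}2\beta^2-CN^3|\tau|^3$. We conclude by the identity
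\[
\frac{\kappa_p}2\beta^2=\kappa_*\Big(\tau\beta-\frac{\tau^2}2\Big)+\frac{\kappa_*}2(\beta-\tau)^2+\frac{\kappa_p-\kappa_*}2\beta^2
\]
and the inequality $\tau^2\le2\beta^2+2(\beta-\tau)^2$.

If $p=0$, the same argument gives \eqref{bond} with $\kappa_0$ in place of $\kappa_*$ and without the last term. If $p\ne0$, this version holds for $f_\e$ when $|\tau|\le\sqrt\e/L_0$. Indeed, its left side is at least $c_0(\beta^2+\e)$ by \eqref{coerc}, and its right side is at most $c_0\beta^2+C\tau^2$. To get \eqref{dual}, take $\tau=\e\xi_k$ on the sides parallel to the $k$-th axis, average with the weights $\lambda_e$, and use Jensen's inequality.
\end{proof}

If $b$ has circulation $2\pi m/n$ on $\partial B_r(z)$ and $\xi=\pm b^0(\cdot-z)$, then
\begin{equation}\label{circle}
\int_{\partial B_r(z)}\Big(\xi\cdot b-\frac12|\xi|^2\Big)\ud\HH^1=\frac{c_n(\pm2m-1)}r .
\end{equation}
Suppose that a configuration has $K\ge1$ irregular bonds. Apply Lemma \ref{balls} to their midpoints, with $r_0=R_0\e$ and $R_0$ a large constant. For $B\in\B(t)$ contained in $\Omega_\e$, the number $m_B=\mu_\e(B)$ is an integer, and $b$ has circulation $2\pi m_B/n$ on $\partial B$. Set
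\[
N(t):=\sum_{B\in\B(t),\ B\subset\Omega_\e}(2|m_B|-1)^+ .
\]
Let $\kappa(t)$ be $\kappa_0$ if $\e e^t\ge L_0\sqrt\e$, and $\kappa_*$ otherwise. By \eqref{dual} and \eqref{circle}, a ball with $m_B\ne0$ satisfies
\[
r_B\int_{\partial B}W\ge c_n\kappa(t)(2|m_B|-1)-C\e/r_B .
\]
The initial balls contain energy at least $cK$. Since $r_B\ge R_0\e e^t$, we obtain
\begin{equation}\label{global}
\F_\e(\varphi)\ge cK+\int_0^\infty a_\e(t)N(t)\,\ud t,\qquad a_\e(t):=c_n\kappa(t)\Big(1-\frac{e^{-t}}2\Big)\ge c .
\end{equation}
Moreover, for $0\le T\le|\log\e|$,
\begin{equation}\label{weight}
\int_0^Ta_\e(t)\,\ud t\ge\Lambda_\e-C(1+|\log\e|-T).
\end{equation}

\begin{lemma}\label{finite}
{\rm(a)} The limit defining $E(\varphi)$ exists in $(-\infty,+\infty]$, and $E\ge-C$. If $\varphi$ has type $(g,d)$ and $E(\varphi)<\infty$, then, with $\beta^0(e):=d\int_eb^0$,
\begin{equation}\label{summable}
\sum_{e\ \mathrm{far\ from}\ 0}\Big((\beta-\beta^0)^2+(\beta^0)^2\one_{\{\kappa_p>\kappa_*\}}\Big)<\infty .
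\end{equation}
{\rm(b)} Set $Y(y,\xi):=H(b^0+\xi)-\frac k2|b^0|^2-k\,b^0\cdot\xi$. Then $\gamma_\cl$ is finite, and it equals the infimum of $\int_{\R^2}Y(y,\xi(y))\,\ud y$ over all curl-free fields $\xi\in L^2(\R^2;\R^2)$. It vanishes if $\kappa_*=\kappa_0$.
\end{lemma}

\begin{proof}
(a) For $d=0$ everything follows from \eqref{coerc}. Let $|d|=1$. Apply \eqref{bond} with $\tau$ a component of $d\,b^0(x)$, and integrate over large circles. By \eqref{circle},
\[
\int_{\partial B_r}W[\varphi]\ge\frac{c_n\kappa_*}r-\frac C{r^2}+(\text{the average of the last two terms of \eqref{bond}}),
\]
where the average is taken with the weights $\lambda_e$ and integrated on $\partial B_r$. So the limit exists. If it is finite, these terms are integrable at infinity, which gives \eqref{summable} because $|\tau-\beta^0(e)|\le C|x|^{-2}$.

For the lower bound, repeat the proof of \eqref{global} with $\e=1$ and $\kappa(t)\equiv\kappa_*$. Stop when the total radius is $R/4$, where $R$ is large. As $N(t)\ge1$, we get $E(\varphi)\ge cK-C\log K-C\ge-C$.

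(b) We have $\max\{w_a,\frac{\kappa_a}2s^2\}\le h_a(s)\le\frac{\kappa_a}2s^2+C$. Therefore
\[
\frac{\kappa_*}2s^2\le h^{**}(s)\le\min\Big\{\frac{\kappa_0}2s^2,\ \frac{\kappa_*}2s^2+C\Big\}.
\]
Also $h^{**}=h_0$ near $0$, since the tangents to $h_0$ at points near $0$ lie below every $h_a$. These facts and the convexity of $H$ give
\[
-C\one_{\{|y|\le C\}}\le Y(y,\xi)\le C|\xi|^2+C\one_{\{|y|\le C\}} .
\]
Hence $\int Y(y,\xi(y))\,\ud y$ is bounded below and continuous on $L^2$. For $\xi=\nabla\zeta$ it equals the integral in \eqref{cloud}, because $b^0\cdot\nabla\zeta$ has zero mean on circles. The gradients of functions in $C_c^\infty(\R^2\setminus\{0\})$ are dense among the curl-free $L^2$ fields, which proves the formula. If $\kappa_*=\kappa_0$, then $Y=\frac{\kappa_0}2|\xi|^2$.
\end{proof}

\subsection{Proof of (i): Compactness}
We pass to subsequences without relabelling. By \eqref{bound}, the number $K$ of irregular bonds is at most $C|\log\e|$. If $K=0$, then $\mu_\e=0$ and Steps 1--3 are trivial.

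\smallskip
\emph{Step 1: Convergence of the vorticity.}
Let $T_1$ be the time at which the total radius is $|\log\e|^{-2}$. Let $\nu_\e$ be the measure with weight $m_B$ at the centre of each $B\in\B(T_1)$ contained in $\Omega_\e$. The other balls lie within $C|\log\e|^{-2}$ of $\partial\Omega$. So the flat norm of $\mu_\e-\nu_\e$ is at most $CK|\log\e|^{-2}$, which tends to $0$.

For $t\le T_1$ we have $N(t)\ge|\nu_\e|(\Omega)$, and $|\log\e|-T_1=O(\log|\log\e|)$. By \eqref{global} and \eqref{weight}, the integer $|\nu_\e|(\Omega)$ is at most $M$ for small $\e$. This proves the first assertion.

From now on $\sum_i|d_i|=M$. Then $|\nu_\e|(\Omega)=M$, every atom of $\nu_\e$ converges to some $x_i$, and the atoms converging to $x_i$ have the sign of $d_i$.

\smallskip
\emph{Step 2: $K$ is bounded and $|d_i|=1$.}
Fix $\rho<1$ such that the discs $B_{4\rho}(x_i)$ are disjoint and contained in $\Omega$. Let $T_2$ be the time at which the total radius is $\rho$, so that $|\log\e|-T_2=\log(R_0K/\rho)$.

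For $T_1\le t\le T_2$, a ball containing an atom of $\nu_\e$ lies in some $B_{3\rho}(x_i)$, so no cancellation occurs in it. Thus $N(t)\ge M$ on $[0,T_2]$. By \eqref{global} and \eqref{weight},
\[
cK+c\int_0^{T_2}(N(t)-M)\,\ud t\le C+C\log K .
\]
It follows that
\begin{equation}\label{excess}
K\le C,\qquad\int_0^{T_2}(N(t)-M)\,\ud t\le C .
\end{equation}
In particular $\e e^{T_2}\ge c$. By Lemma \ref{balls}(a), all the atoms of $\nu_\e$ converging to $x_i$ lie in a single ball during a subinterval of $[T_1,T_2]$ of diverging length. If $|d_i|\ge2$, then $N(t)\ge M+1$ on this interval, against \eqref{excess}.

\smallskip
\emph{Step 3: Clusters.}
We may group the irregular bonds into clusters of diameter $O(\e)$, at mutual distances much larger than $\e$, each converging to a point of $\overline\Omega$. Consider only those converging to points of $\Omega$, and let $P$ be the set of their limits. Choose a site $z^\e_j$ in the $j$-th cluster, $j=1,\dots,J$.

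We may assume that $\varphi_\e(z^\e_j+\e\,\cdot)$ converges pointwise on $\Z^2$ to some $\varphi_j$. Regularity of a bond is a closed condition. So $\varphi_j$ is a core, and for small $\e$ its type $(g_j,d'_j)$ is given by the sums of $\langle p\rangle$ and $\frac n{2\pi}\beta$ around the cluster.

By Lemma \ref{balls}(a), during a time interval of diverging length each of these clusters lies alone in a ball of $\B(t)$ contained in $\Omega_\e$. So \eqref{excess} gives $\sum_j(2|d'_j|-1)^+\le M$. On the other hand, the charges of the clusters converging to $x_i$ add up to $d_i$. After renumbering, we conclude that
\[
z^\e_i\to x_i\ \text{ and }\ d'_i=d_i\quad\text{for }i\le M,\qquad d'_j=0\quad\text{for }j>M .
\]

\emph{Step 4: Energy bounds.}
Let $R$ be so large that $B_{R\e/2}(z^\e_j)$ contains the cells touching the $j$-th cluster. Let $\rho$ be so small that the discs $B_{2\rho}(x_i)$ are disjoint, lie in $\Omega$, and meet $P$ only at their centres. For $i\le M$ put $r=|x-z^\e_i|$ and
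\begin{gather*}
U_i:=\{R\e<r<\rho\},\qquad b^0_i:=d_i\,b^0(\cdot-z^\e_i),\\
X_i:=W-k\Big(\frac{x-z^\e_i}{\sqrt\e}\Big)\Big(b^0_i\cdot b-\frac12|b^0_i|^2\Big).
\end{gather*}
The circulation of $b$ on the circle of radius $r\in(R\e,\rho)$ is $2\pi d_i/n$, unless the circle meets a cell touching a neutral cluster. The exceptional radii are much larger than $\e$ and have measure $O(\e)$, and for them the circulation is bounded. Hence \eqref{circle} gives
\begin{equation}\label{split}
\int_{U_i}W=\int_{U_i}X_i+\Lambda_\e+c_n\kappa_0\log\rho-c_n\kappa_*\log R+o(1).
\end{equation}
We apply \eqref{dual} with $\kappa_*$ for $r\le L_0\sqrt\e$, and with $\kappa_0$ beyond. Using Young's inequality on the intermediate annulus, we find
\begin{equation}\label{Xlow}
X_i\ge c|b-b^0_i|^2-C\e r^{-3}-C\e^{-1}\one_{\{\sqrt\e\le r\le L_0\sqrt\e\}} .
\end{equation}
Together with \eqref{bound}, this yields
\begin{equation}\label{apriori}
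\sum_{i=1}^M\int_{U_i}|b-b^0_i|^2+\int_{\Omega_\e\setminus\bigcup_{i\le M}B_\rho(z^\e_i)}W\le C_{\rho,R}.
\end{equation}

\emph{Step 5: Convergence of the fields.}
Exhaust the universal cover of $\Omega\setminus P$ by simply connected, relatively compact domains. On each of them all bonds are regular for small $\e$. So we can write
\[
\beta=\ud\omega_\e,\qquad\langle p\rangle=\ud\psi_\e,\qquad\varphi_\e=\omega_\e+\bar\psi_\e .
\]
Extend $\omega_\e$ bilinearly, and extend $\psi_\e$ as a constant on the squares centred at the sites. Then $\nabla\omega_\e=b$, and each bond contributes at most $\e w_{p(e)}$ to $\PP(\psi_\e,\cdot)$. By \eqref{coerc} and \eqref{apriori}, $\nabla\omega_\e$ is locally bounded in $L^2$, and $\PP(\psi_\e,\cdot)$ is locally bounded.

We first normalize $\psi_\e$ by a constant in $\G$, and then $\omega_\e$ by a multiple of $2\pi$. By (P1) and a diagonal argument, $\psi_\e\to\psi$ in $L^1_\loc$ and $\omega_\e\rightharpoonup\omega$ in $H^1_\loc$. Consequently $u_\e\to u:=e^{\ii(\omega+\bar\psi)}$ in $L^1(\Omega)$.

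The constants associated with the deck transformations pass to the limit. Thus $\omega$ and $\psi$ are multivalued functions, whose monodromies at $x\in P$ are the sums of $2\pi d'_j/n$ and of $g_j$ over the clusters converging to $x$. By \eqref{apriori}, $\nabla\omega\in L^2_\loc(\Omega\setminus\{x_1,\dots,x_M\})$. So $u^n=e^{\ii n\omega}$ belongs to $\D_M$, $\mu(u^n)=\mu$, and $(P,\omega,\psi)$ is a string structure for $u$. The bound $\F_0(u)<\infty$ will follow from (ii). \qed

\subsection{Proof of (ii): $\Gamma$-liminf inequality}
We may assume that the lower limit is a limit and that \eqref{bound} holds. We keep the notation of the previous subsection, and set $Z:=\bigcup_{j>M}B_{R\e}(z^\e_j)$.

\smallskip
\emph{Step 1: The cores.}
Since $f_\e\ge f$ and $f$ is continuous, for every $j$ we have
\begin{equation}\label{lb1}
\liminf_{\e\to0}\int_{B_{R\e}(z^\e_j)}W\ge\int_{B_R}W[\varphi_j].
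\end{equation}
On a disc of $Z$ contained in $U_i$ we have $|b|\le C/\e$ and $\e|b^0_i|\to0$. So the integrals of $X_i$ and of $W$ over this disc differ by $o(1)$.

\smallskip
\emph{Step 2: The clouds.}
Fix $i\le M$ and set $b_\e(y):=d_i\sqrt\e\,b(z^\e_i+\sqrt\e y)$. By \eqref{apriori}, $b_\e\rightharpoonup b^0+\xi$ in $L^2_\loc(\R^2\setminus\{0\})$ for some $\xi\in L^2(\R^2;\R^2)$. In the variable $y$, the curl of $b_\e$ on each neutral cluster has bounded mass, zero integral and vanishing diameter. Hence $\xi$ is curl-free in $\R^2\setminus\{0\}$. Being in $L^2$, it is curl-free in $\R^2$.

Let $\tilde h\le h^{**}$ be even, convex and Lipschitz. Uniformly over all bonds,
\[
\e^{-1}f_\e(\ud\varphi_\e)\ge\tilde h(\beta/\sqrt\e)-o(1).
\]
This follows from (H3) when $\beta/\sqrt\e$ is bounded, and from \eqref{coerc} when it is large. By Jensen's inequality,
\[
\e W(z^\e_i+\sqrt\e y)\ge\tilde h(b_{\e,1}(y))+\tilde h(b_{\e,2}(y))-o(1).
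\]
Let $\eta<1/L_0$. On the annulus $\{\eta<|y|<1/\eta\}$ we use weak lower semicontinuity, noting that the rescaled set $Z$ has vanishing measure. We then let $\tilde h$ increase to $h^{**}$. On the rest of $U_i$ we use \eqref{Xlow}. This gives
\[
\liminf_{\e\to0}\int_{U_i\setminus Z}X_i\ge\int_{\{\eta<|y|<1/\eta\}}Y(y,\xi(y))\,\ud y-\frac CR .
\]
Letting $\eta\to0$ and using Lemma \ref{finite}(b), we obtain
\begin{equation}\label{lb2}
\liminf_{\e\to0}\int_{U_i\setminus Z}X_i\ge\gamma_\cl-\frac CR .
\end{equation}

\emph{Step 3: The far field and the strings.}
Let $U\Subset\Omega\setminus\bigcup_i\overline{B_\rho(x_i)}$ be open. Call a cell good if $p=0$ and $|\beta|\le\sqrt\e$ on its four sides. By \eqref{coerc} and \eqref{apriori}, the other cells meeting $U$ have total area $O(\e)$.

On good cells, $W\ge(\frac{\kappa_0}2-o(1))|b|^2$, and $b\rightharpoonup\nabla\omega$ in $L^2(U)$. A bond with $p\ne0$ touches no good cell and costs at least $(1-o(1))\e w_p$. Only a bounded number of bonds belong to cells meeting $Z$. By weak lower semicontinuity and (P1),
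\begin{equation}\label{lb3}
\liminf_{\e\to0}\int_{U\setminus Z}W\ge\frac{\kappa_0}{2n^2}\int_U|\nabla u^n|^2+\PP(\psi,U\setminus P).
\end{equation}

We add up \eqref{split} and \eqref{lb1}--\eqref{lb3}. Then we let $U$ increase to $\Omega\setminus\bigcup_i\overline{B_\rho(x_i)}$, next $R\to\infty$, and finally $\rho\to0$. The result is
\[
\liminf_{\e\to0}\big(\F_\e(\varphi_\e)-M\Lambda_\e\big)\ge\frac{\kappa_0}{n^2}\W(u^n)+M\gamma_\cl+\PP(\psi,\Omega\setminus P)+\sum_{j=1}^JE(\varphi_j).
\]
By the definition of $\gamma$, the last sum is at least $\sum_{x\in P}\gamma(g_x,d_x)$. \qed

\subsection{Proof of (iii): $\Gamma$-limsup inequality}
The difficulty is that all but finitely many increments must stay close to $A$. We need two lemmas, and some notation.

A \emph{string} with label $a\in A$ is an oriented path in the dual lattice. It contributes $a$ to $p(e)$ for every bond $e$ crossing it from right to left. Reversing the path and changing the sign of the label gives the same string. The sum of $p$ around a cell is the sum of the labels of the strings that start there. Two strings may cross each other at a cell. If no bond is crossed twice, then $p$ takes values in $A$.

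We also record an interpolation estimate. Suppose that $|\nabla\omega|\le C/r$ and $|\nabla^2\omega|\le C/r^2$ on a cell, where $r\ge\e$. For $x$ in the cell, $a\in A$, and a side $e$ parallel to the $k$-th axis, (H1) gives
\begin{equation}\label{interp}
f(a+\ud\omega(e))\le\frac{\kappa_a}2\e^2|\partial_k\omega(x)|^2+C\e^3r^{-3}.
\end{equation}

Fix a well $a_*$ with $\kappa_{a_*}=\kappa_*$, and call a bond \emph{stiff} if $\kappa_p>\kappa_*$. For a large integer $R$ let $Q_R=[-R,R]^2$. Let $\chi(i)\in\{0,1\}$ be the parity of the $\ell^1$-distance from $i\in\Z^2$ to $Q_R$. Given wells $p(e)$ on the bonds of $\partial Q_R$, oriented counterclockwise, let a string with label $p(e)$ leave $Q_R$ through each $e$ and run straight to infinity. Denote by $p^{\rm out}$ the resulting increments. A core of type $(g,d)$ is \emph{standard of size $R$} if, on $\partial Q_R$ and outside $Q_R$,
\begin{equation}\label{std}
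\ud\varphi=\beta^0+p^{\rm out}+|d|\,a_*\ud\chi .
\end{equation}
Observe that $\ud\chi=0$ on the bonds crossed by the $8R$ rays, and $\ud\chi=\pm1$ on all other bonds outside $Q_R$. So the last two terms of \eqref{std} add up to a well. If $d\neq0$, stiff bonds outside $Q_R$ occur only on the rays issuing from stiff bonds of $\partial Q_R$.

\begin{lemma}\label{standard}
For every admissible $(g,d)$ with $|d|\le1$, $\gamma^0(g,d)$ is finite. It is the infimum of $E$ over the standard cores of type $(g,d)$ and of size larger than any given number.
\end{lemma}

\begin{proof}
Write a word representing $g$ on $\partial Q_R$. Then \eqref{std} defines $\varphi$ outside $Q_R$, because $\bar g+2\pi d/n=0$. Any extension inside $Q_R$ has finite energy $E$, by \eqref{interp}.

Now let $\varphi$ be any core of type $(g,d)$ with $E(\varphi)<\infty$. Far from the origin, $\beta-\beta^0$ has zero sum along every loop. So it equals $\ud\phi$ for some real function $\phi$, and $\sum(\ud\phi)^2<\infty$ by \eqref{summable}.

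Let $n_R$ be the number of stiff bonds on $\partial Q_R$. If $d\ne0$, then $|\beta^0|\ge c/R$ on $\partial Q_R$, so \eqref{summable} gives $\sum_Rn_R/R^2<\infty$. We choose $R\to\infty$ along a sequence such that $d^2n_R/R\to0$.

Let $\vartheta$ be a cut-off function equal to $1$ on $B_{2R/3}$ and to $0$ outside $B_{5R/6}$, with $|\nabla\vartheta|\le C/R$. Let $\phi_R$ be the mean of $\phi$ on $B_R\setminus B_{R/2}$. Define $\varphi'$ as follows. It equals $\varphi$ in $B_{R/2}$. In the rest of $Q_R$ we keep $p$ and replace $\beta$ by
\[
\beta':=\beta^0+\ud\big(\vartheta(\phi-\phi_R)\big).
\]
Outside $Q_R$ we use \eqref{std}. This is a standard core of type $(g,d)$.

On $Q_R\setminus B_{R/2}$ we have $\sum\beta^2\le C$ and $\sup|\beta|\to0$, and Poincar\'e's inequality gives $\sum(\beta'-\beta)^2\to0$. By (H1), the energy in $B_R$ changes by $o(1)$. For $S>R$, \eqref{interp} gives
\[
\int_{B_S\setminus B_R}W[\varphi']\le c_n\kappa_*d^2\log\frac SR+\frac CR+C\sum(\beta^0)^2,
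\]
where the sum runs over the stiff bonds of $\varphi'$ outside $B_{R/2}$. Those in $Q_R$ contribute $o(1)$ by \eqref{summable}. Those on the rays contribute at most $Cd^2n_R/R$. Hence $E(\varphi')\le E(\varphi)+o(1)$.
\end{proof}

\begin{lemma}\label{route}
Consider the straight strings leaving $Q_R$ (possibly none), and four finite lists of wells, one for each coordinate half-axis. Assume that the labels of the strings and the wells in the lists have the same sum in $\G$. Then there is $N$ with the following property. For all integers $R_1>R$ and $R_2\ge R_1+N$, there is a system of strings outside $Q_R$, made of at most $N$ straight pieces, such that:
\begin{itemize}
\item[(a)] no bond is crossed twice, and $p$ has zero sum around every cell outside $Q_R$;
\item[(b)] in $Q_{R_1+1}$ the system reduces to the given straight strings;
\item[(c)] outside a bounded set it consists of outgoing half-lines parallel to the half-axes. The $m$-th well of each list labels the half-line at distance $R_2+m+\frac12$ above, or to the right of, the corresponding half-axis.
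\end{itemize}
\end{lemma}

\begin{proof}
Orient the half-lines in (c) inwards, which changes the signs of their labels. These labels and those of the given strings form a family of wells with zero sum in $\G$.

Let $\G_0$ be the abelian group with generators $\langle a\rangle$ and with the relations $\langle0\rangle=0$ and $\langle a\rangle+\langle-a\rangle=0$ only. By \eqref{rel}, we can add finitely many quadruples of wells, each with zero sum in $\T$, so that the whole family has zero sum in $\G_0$. Its nonzero members can then be matched in pairs $\{a,-a\}$.

Place the $l$-th quadruple at the cell with centre $(R_1+l+\frac32,R_1+l+\frac32)$. Let its four strings run from there in the four coordinate directions. If $N$ is large, all the rays introduced so far are pairwise non-overlapping, and lie within some distance $R_3$ of the axes to which they are parallel.

Stop the two rays of the $l$-th pair where they first meet the boundary of $Q_{R_3+l+1/2}$, and join their ends along this boundary. Since their labels are opposite, they form a single string. The square contours are disjoint and the rays meet them transversally, so no bond is crossed twice. The number of pieces depends only on the family of wells.
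\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
By (ii) and a diagonal argument, it is enough to construct sequences for which the two convergences and the upper bound hold up to arbitrarily small errors. Fix an almost optimal string structure $(P,\omega,\psi)$, and almost optimal decompositions in the definition of each $\gamma(g_x,d_x)$.

\smallskip
\emph{Step 1: Smoothing.}
Since $\Omega$ is Lipschitz, there is a smooth vector field which vanishes near $P$ and points transversally inwards on $\partial\Omega$. Its flow maps $\overline\Omega$ into $\Omega$ for small positive times, and is $C^1$-close to the identity. Composing with it, we may assume that $\omega$ and $\psi$ are defined on a neighbourhood of $\overline\Omega$ minus $P$, with almost the same energy on this neighbourhood.

By \eqref{Wform}, the gradient of $\omega-\frac1n\sum_id_i\theta(\cdot-x_i)$ is in $L^2$, and hence is curl-free across $P$. Mollifying this difference changes $\omega$ by a single-valued function that is small in $H^1$. So we may assume that the difference is smooth. Then, by \eqref{Wform} again, $\W(u^n)$ changes continuously when we move the $x_i$ and keep the smooth part fixed.

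\smallskip
\emph{Step 2: A coarse grid.}
We sample $\psi$ at the nodes of $y+h\Z^2$, and extend it as a constant on the squares of side $h$ centred at the nodes. Call the result $\psi^h$. Its jumps are the increments of $\psi$ along the edges joining the nodes.

By (P2), for any $\sigma>0$ the inequality $\PP(\psi^h)\le\PP(\psi)+\sigma$ holds for a fraction of the shifts $y$ that is bounded below independently of $h$. The mean over $y$ of the $L^1$ distance between $u$ and its sampled version tends to $0$ with $h$. So for small $h$ we can choose $y$ for which both errors are small.

The monodromy $g_x$ is now carried by a vertex of the squares within distance $h$ of $x$. We move each $x_i$ to the corresponding vertex, changing $\omega$ as in Step 1. Then $e^{\ii(\omega+\bar\psi^h)}$ is single-valued and close to $u$ in $L^1$.

Next, let $g_x=g_0+\dots+g_m$ be the chosen decomposition. We move $g_1,\dots,g_m$ to distinct nearby vertices, by adding the jumps $g_j$ along grid paths of length $O(h)$. This increases $\PP$ by $O(h)$. It does not change the map, because $\bar g_j=0$ for $j\ge1$.

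We may therefore assume that $\psi$ is constant on the squares of a grid, and that $P$ consists of vertices of this grid. It remains to prove the upper bound with $\gamma^0$ in place of $\gamma$. For each $z\in P$ we fix an almost optimal standard core $\varphi_z$ of type $(g_z,d_z)$, with large size $R_z$.

\smallskip
\emph{Step 3: Strings and cores.}
Move each grid line by less than $\e$, and the points of $P$ with the lines, so that all vertices become sites. Write the jump $g$ across each edge of the grid as $\sum_m\langle a_m\rangle$ with $\sum_mw_{a_m}=\|g\|$. This assigns four lists of wells to each vertex.

We apply Lemma \ref{route}, scaled by $\e$, at every vertex, with the same $R_1$ and $R_2$. At $z\in P$ we use the strings leaving the core $\varphi_z$. For small $\e$, the half-lines coming from adjacent vertices join into parallel segments. We obtain increments $p$ with values in $A$. We prescribe
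\[
\ud\varphi_\e=\begin{cases}p+\ud\omega&\text{outside the squares }z+\e Q_{R_z},\\[1mm]
\ud\varphi_z\big(\frac{\cdot-z}\e\big)+\ud\big(\omega-\frac{d_z}n\theta(\cdot-z)\big)&\text{in }z+\e Q_{R_z}.\end{cases}
\]
The two formulas agree on the boundaries of the squares. The increments have zero sum around every cell. Between the centres of adjacent squares of the coarse grid, they add up to the increment of $\omega+\bar\psi$. So they define a configuration on a neighbourhood of $\overline\Omega$, equal to $\omega+\bar\psi$ except within $O(\e)$ of the grid lines.

\smallskip
\emph{Step 4: The clouds.}
Fix a vortex $z\in P$, and use the variables $i=(x-z)/\e$ and $y=(x-z)/\sqrt\e$. Choose $\zeta$ almost optimal in \eqref{cloud}, and a small $\eta$ such that $\zeta$ is supported in $D:=\{\eta<|y|<1/\eta\}$. We make three additions to $\varphi_\e$.

First we add $a_*\tilde\chi(i)$. Here $\tilde\chi$ is the function $\chi$ of the core $\varphi_z$, reset to $0$ at two kinds of sites: those with $|y|>\eta$, and those outside $Q_{R_1}$ which are endpoints of a bond crossed by a string. Then $\ud\tilde\chi\in\{0,\pm1\}$, and $\ud\tilde\chi=0$ on all crossed bonds. So $p$ still takes values in $A$.

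Second, we add $d_z\zeta(y)$. In $D$, on bonds parallel to the $k$-th axis, we now have $\beta=\sqrt\e B_k(y)+O(\e)$, where $B:=d_z(b^0+\nabla\zeta)$.

Third, we add oscillations. Let $\sigma>0$, and let $y_0\in D$ lie off the axes. For $k=1,2$, by the definition of $h^{**}$ there is a periodic sequence $(a_m,s_m)\in A\times\R$ such that
\[
\text{mean of }s_m=B_k(y_0),\qquad\text{mean of }h_{a_m}(s_m)\le h^{**}(B_k(y_0))+\sigma .
\]
Since $h_{-a}=h_a$, by repeating each term we may assume that $a_{2m+1}=-a_{2m}$. Let $\Psi_k:\Z\to A$ vanish at the even integers and have increments $a_m$. Let $\Sigma_k:\Z\to\R$ be periodic with increments $s_m-B_k(y_0)$. In a small square $V\Subset D$, centred at $y_0$ and away from the axes, we add
\[
\Psi_1(i_1)\one_{I_1\times I_2'}(i)+\Psi_2(i_2)\one_{I_1'\times I_2}(i)+\sqrt\e\,\vartheta(y)\big(\Sigma_1(i_1)+\Sigma_2(i_2)\big).
\]
Here $I_k\Subset I_k'$ are intervals with even endpoints, $I_1'\times I_2'$ corresponds to a subset of $V$, and $\vartheta$ is a smooth cut-off function supported in $V$. We choose them so that, outside a thin layer along $\partial V$, we have $i\in I_1\times I_2$ and $\vartheta=1$.

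On each bond at most one of the first two terms has a nonzero increment, and this increment is a well. No string meets $V$ for small $\e$. Outside the layer, the increments of $\varphi_\e$ in direction $k$ are
\[
a_m+\sqrt\e\,\big(s_m+B_k(y)-B_k(y_0)\big)+O(\e).
\]
Inside the layer each bond costs $O(\e)$, with a constant independent of the thickness of the layer. By (H3) and continuity, if $V$ is small and the layer is thin, the energy in $V$ is at most $\int_V(H(B)+3\sigma)\,\ud y+o(1)$.

By Vitali's theorem, finitely many disjoint squares of this kind cover $D$ up to a set of arbitrarily small measure. On this set each bond costs at most $C_{\eta,\zeta}\,\e$. Therefore, up to an error that is arbitrarily small for $\eta$ small and then $\sigma$ small, the upper limit of the energy in $D$ is at most
\begin{equation}\label{ub1}
\gamma_\cl+c_n(\kappa_*+\kappa_0)|\log\eta| .
\end{equation}

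\emph{Step 5: The remaining energy.}
For $z\in P$, the increments in $z+\e Q_{R_1}$ differ by $O(\e)$ from those of $\varphi_z$. So the energy in $B_{R_1\e}(z)$ converges to
\begin{equation}\label{ub2}
\int_{B_{R_1}}W[\varphi_z]=E(\varphi_z)+c_n\kappa_*d_z^2\log R_1+o_{R_1}(1),
\end{equation}
where $o_{R_1}(1)\to0$ as $R_1\to\infty$.

Let $r$ be the distance to the nearest vortex, and consider an annulus $R_1\e<r<\eta\sqrt\e$. Its stiff bonds lie within $O(\e)$ of the outer circle or of a number of straight lines independent of $R_1$. Each of them costs at most $C\e^2/r^2$ more than a bond in the well $a_*$, which makes $C/R_1+o(1)$ in total. Replacing $f$ by $f_\e$ costs at most $C\eta^2$. By \eqref{interp}, the energy of the annulus is at most
\begin{equation}\label{ub3}
c_n\kappa_*\log\frac\eta{R_1\sqrt\e}+\frac C{R_1}+C\eta^2+o(1).
\end{equation}

Finally, consider the region $r>\sqrt\e/\eta$ outside the junction cores. There $p=0$ except on the strings. By \eqref{interp} and (H2), the bonds with $p=0$ contribute at most
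\begin{equation}\label{ub4}
\frac{\kappa_0}{n^2}\W(u^n)+Mc_n\kappa_0\log\frac\eta{\sqrt\e}+o(1).
\end{equation}
By (H3), a bond crossed by a string with label $a$ costs $\e(w_a+o(1))$ where $r>\e^{1/4}$. The other crossed bonds in this region number $O(\e^{-3/4})$ and cost $O(\e)$ each. So the strings contribute at most $\PP(\psi)+o(1)$.

In the sum of \eqref{ub1}--\eqref{ub4}, the terms in $\log R_1$ and $\log\eta$ cancel, and those in $\log\e$ add up to $M\Lambda_\e$. Taking $R_1$ large and $\eta$ small gives the required upper bound.

Outside the cores all bonds are regular, with the prescribed $p$ and $\beta$. Hence $\mu_\e$ has bounded mass, is supported in the cores, and gives total weight $d_z$ to the core at $z$. Thus $\mu_\e\flt\mu(u^n)$. Since $\varphi_\e=\omega+\bar\psi$ outside a set of vanishing measure, $u_\e\to u$ in $L^1(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{incomm}}

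Set $L=|\log\e|$. The choice $J=1$ shows that $\Phi(L)\le L$.

\subsection{The lower bound}
Extend a minimizer by $\theta$ to the whole lattice. This adds no irregular bonds, and adds a bounded energy in $B_5$. The circulation of $b$ on large circles is $2\pi$. So the number $K$ of irregular bonds is at least $1$, and $m_\e\ge cK\ge c$. If $K\ge L$ we are done.

Otherwise, apply Lemma \ref{balls} with $r_0=2\e$ until the total radius is $1$. This takes a time at least $L/2$, and the balls stay in $B_5$. Let $2\pi x_B$ be the circulation of $b$ on $\partial B$. At all times $\sum_Bx_B=1$. At most $2K$ cells have $\beta(\partial Q)\ne0$, and each $\beta(\partial Q)$ is a sum of four wells modulo $2\pi$. Hence $\sum_B\ell(x_B)\le8K$.

By the Cauchy--Schwarz inequality, $r_B\int_{\partial B}W\ge c\,x_B^2$. So at some time $L\sum_Bx_B^2\le C(m_\e+1)$. It follows that $\Phi(L)\le Cm_\e$.

\subsection{The upper bound}
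Choose nonzero $x_1,\dots,x_J$ with $\sum_jx_j=1$ and
\[
S:=\sum_j\big(Lx_j^2+\ell(x_j)\big)\le\min\{2\Phi(L),L\}.
\]
Each term is at least $1$. So both $J$ and $K:=\sum_j\ell(x_j)$ are at most $S\le L$.

Choose cell centres $z_1,\dots,z_J$ in the row just above the horizontal axis, equally spaced up to $O(\e)$ and spread over $[-\frac14,\frac14]$. Let $\vartheta$ be a cut-off function equal to $1$ on $B_{1/2}$ and to $0$ outside $B_{3/4}$. Define $\omega=\sum_jx_j\theta(\cdot-z_j)$ in $B_{1/2}$, and
\[
\omega=\theta+\vartheta\sum_jx_j\big(\theta(\cdot-z_j)-\theta\big)\qquad\text{outside }B_{1/2},
\]
where each difference is given its single-valued branch vanishing at infinity. Then $|\ud\omega(e)|\le C\e\sum_j|x_j|/\dist(e,z_j)$. Consequently
\[
\sum_e(\ud\omega(e))^2\le CL\sum_jx_j^2+C\sum_{j\ne k}|x_j||x_k|\Big(1+\log\frac J{|j-k|}\Big)\le C(L+J)\sum_jx_j^2 .
\]

From each $z_j$ we start $\ell(x_j)$ strings whose labels add up to $-2\pi x_j$. They run to the right along the row, and turn downwards one at a time in the next $\ell(x_j)$ columns. These columns are all distinct, because $K\e\ll1/J$. Number the strings from $1$ to $K$. The $m$-th string turns to the right after $m$ steps down, and continues to a fixed column near abscissa $\frac13$. It then goes up this column and ends in the original row.

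All the strings end in the same cell, and their labels add up to $0$ in $\T$. Hence $p+\ud\omega$ has zero sum in $\T$ around every cell. It is therefore the increment of a configuration equal to $\theta$ near $\partial\Omega$.

At most $2K$ bonds are crossed more than once, and each of them costs at most $C$. On the other bonds $p\in A$, so that $f_\e(p+\ud\omega)\le C(\ud\omega)^2+C\e\one_{\{p\ne0\}}$. Each string crosses $O(1/\e)$ bonds. We conclude that
\[
m_\e\le CL\sum_jx_j^2+CK\le C\,\Phi(L).
\]

\subsection{Evaluation of $\Phi$}
If $G$ has order $n$, then all the $x_j$ with $\ell(x_j)<\infty$ lie in $\frac1n\Z$, and so $\Phi(L)\ge L/n$. If $G$ is infinite, it is dense. For every $\sigma>0$ we can then write $1$ as a finite sum of numbers $x_j\in(0,\sigma)$ with $\ell(x_j)<\infty$. This gives $\Phi(L)\le\sigma L+C_\sigma$, so $\Phi(L)=o(L)$.

Let $A=\{0,\pm2\pi\alpha\}$, let $p_k/q_k$ be the convergents of $\alpha$, and set $\delta_k=|q_k\alpha-p_k|$, with $\delta_{-1}=1$. We recall from \cite{Kh} that
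\[
\delta_k\le1/q_{k+1},\qquad q_k\delta_{k-1}+q_{k-1}\delta_k=1 .
\]
Taking $q_k$ copies of $\delta_{k-1}$ and $q_{k-1}$ copies of $\delta_k$, we get $\Phi(L)\le L/q_k+2q_{k-1}q_k$.

Conversely, let $\sum_jx_j=1$ and $K=\sum_j\ell(x_j)<\infty$. Let $k\ge0$ be the least index with $2K<q_kq_{k+1}$. Then $2K\ge q_{k-1}q_k$. For every real $x$ and every $q\geq1$,
\[
x^2\ge\frac1q\Big(x-\dist\big(x,\tfrac1q\Z\big)\Big).
\]
This is clear outside $[0,1/q]$, and inside it follows from $x(\frac1q-x)\le\frac1q\min\{x,\frac1q-x\}$. Since $\dist(x_j,\frac1{q_k}\Z)\le\ell(x_j)/(q_kq_{k+1})$, summation gives $\sum_jx_j^2\ge1/(2q_k)$. This proves \eqref{cf}.

If $\alpha$ is badly approximable, then $q_{k+1}\le Cq_k$. The minimum in \eqref{cf} is then comparable to $\min_{q\ge1}(L/q+q^2)$, that is, to $L^{2/3}$. For almost every $\alpha$ we have $\log q_{k+1}/\log q_k\to1$ \cite{Kh}, and the minimum is $L^{2/3+o(1)}$. \qed

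\begin{thebibliography}{99}

\bibitem{AC} R. Alicandro, M. Cicalese, \emph{Variational analysis of the asymptotics of the $XY$ model}, Arch. Ration. Mech. Anal. 192 (2009), 501--536.

\bibitem{ACP} R. Alicandro, M. Cicalese, M. Ponsiglione, \emph{Variational equivalence between Ginzburg--Landau, $XY$ spin systems and screw dislocations energies}, Indiana Univ. Math. J. 60 (2011), 171--208.

\bibitem{ADGP} R. Alicandro, L. De Luca, A. Garroni, M. Ponsiglione, \emph{Metastability and dynamics of discrete topological singularities in two dimensions: a $\Gamma$-convergence approach}, Arch. Ration. Mech. Anal. 214 (2014), 269--330.

\bibitem{AP} R. Alicandro, M. Ponsiglione, \emph{Ginzburg--Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach}, J. Funct. Anal. 266 (2014), 4890--4907.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

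\bibitem{BCGO} A. Bach, M. Cicalese, A. Garroni, G. Orlando, \emph{Stacking faults in the limit of a discrete model for partial edge dislocations}, arXiv:2407.03975.

\bibitem{BC} R. Badal, M. Cicalese, \emph{Renormalized energy between fractional vortices with topologically induced free discontinuities on 2-dimensional Riemannian manifolds}, arXiv:2204.01840.

\bibitem{BCDP} R. Badal, M. Cicalese, L. De Luca, M. Ponsiglione, \emph{$\Gamma$-convergence analysis of a generalized $XY$ model: fractional vortices and string defects}, Comm. Math. Phys. 358 (2018), 705--739; arXiv:1612.03128.

\bibitem{BKLW} H. Barcelo, X. Kramer, R. Laubenbacher, C. Weaver, \emph{Foundations of a connectivity theory for simplicial complexes}, Adv. in Appl. Math. 26 (2001), 97--128.

\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.

\bibitem{BG} A. Braides, M. S. Gelli, \emph{Continuum limits of discrete systems without convexity hypotheses}, Math. Mech. Solids 7 (2002), 41--66.

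\bibitem{Ch} A. Chambolle, \emph{Finite-differences discretizations of the Mumford--Shah functional}, M2AN Math. Model. Numer. Anal. 33 (1999), 261--288.

\bibitem{GP} A. Garroni, M. A. Palladino, \emph{Non-local phase transition models for partial singularities}, arXiv:2611.14478.

\bibitem{GMM} M. Goldman, B. Merlet, V. Millot, \emph{A Ginzburg--Landau model with topologically induced free discontinuities}, Ann. Inst. Fourier 70 (2020), 2583--2675.

\bibitem{J} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. 30 (1999), 721--746.

\bibitem{Kh} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{KS} R. V. Kohn, G. Strang, \emph{Optimal design and relaxation of variational problems, I}, Comm. Pure Appl. Math. 39 (1986), 113--137.

\bibitem{LG} D. H. Lee, G. Grinstein, \emph{Strings in two-dimensional classical $XY$ models}, Phys. Rev. Lett. 55 (1985), 541--544.

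\bibitem{S} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998), 379--403.

\end{thebibliography}

\end{document}
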